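\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\BA{\mathbb A}\def\BB{\mathbb B}\def\BC{\mathbb C}\def\BH{\mathbb H}
\def\BO{\mathbb O}\def\BP{\mathbb P}\def\BS{\mathbb S}\def\BZ{\mathbb Z}
\def\fg{\mathfrak g}\def\fp{\mathfrak p}\def\fu{\mathfrak u}\def\fr{\mathfrak r}
\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\dra{\dashrightarrow}
\def\Id{{\rm Id}}
\newcommand\rem{{\medskip\noindent {\em Remark}.}\hspace{2mm}}

\begin{document}
\title{Birational projective planes and alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A birational plane is a family of subvarieties which satisfies the axioms of a
projective plane at general points. We prove that its projectivities lie in an
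algebraic group if and only if it is the plane over a finite dimensional
alternative algebra, which may have a radical. We deduce that the smooth planes
with biregular perspectivities are the products of Grassmannians $G(k,3k)$ and
Cayley planes. We also classify a natural class of singular Severi varieties,
in which the sextonionic plane is the second term of an infinite series.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LM} Landsberg and Manivel used the sextonions $\BS$, a subalgebra of
the complex octonions on which the norm is degenerate, to enlarge Freudenthal's
magic square. The new member of the Severi series is a singular variety
$\BS\BP^2\subset\BP^{20}$. They showed that it is still a projective plane in a
weak sense: it carries a family of quadrics such that two general points lie on
exactly one quadric, and two general quadrics meet in exactly one point. The
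four Severi varieties have the same property, and except for the first one, the
word \lq\lq general\rq\rq\ cannot be omitted. One would like to know all the
geometries of this kind, and which of them are smooth.

We call such a geometry a {\it birational plane}, whatever its lines may be.
There are very many. If $\BA$ is any finite dimensional algebra with unit,
subject to no identity, the lines $y=mx+b$ make $\BA^2$ into a birational plane
$\Pi(\BA)$. So a finiteness condition is needed, and since von Staudt the place
to impose it has been the group of {\it projectivities}, the birational maps of
a line to itself obtained by repeated central projections. Our main result is
that the mere algebraicity of this group determines the geometry.

\begin{theorem}\label{main}
A birational plane has an algebraic group of projectivities if and only if it is
birational to $\Pi(\BA)$ for a finite dimensional alternative algebra $\BA$ with
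unit. The algebra is unique up to isotopy.
\end{theorem}

No embedding is given, the plane is not assumed to have any automorphism, and
the group is not assumed to be reductive. The last point is what lets the
sextonions in.

We give two applications. The first makes precise the principle, attributed in
\cite{LM} to Chaput, that smoothness of the geometry reflects good properties of
the algebra. Call a plane {\it smooth} if its varieties of points and of lines
are smooth and projective, and the incidence variety is smooth over both.

\begin{theorem}\label{smooth}
A smooth plane whose general perspectivity is biregular is a product of planes
of the following two types: the Grassmannian $G(k,3k)$, with lines $G(k,2k)$,
and the Cayley plane $\BO\BP^2$, with lines quadrics of dimension eight.
\end{theorem}

The second is a singular version of Zak's theorem on Severi varieties
\cite{zak}. Composition algebras are here allowed to have a degenerate norm,
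see \S\ref{severisect}.

\begin{theorem}\label{severi}
Let $X^n\subset\BP V$ be an irreducible, linearly nondegenerate variety with
secant variety $\sigma(X)\ne\BP V$ and secant defect
$\delta=2n+1-\dim\sigma(X)>0$. Suppose that two general points of $X$ lie on an
irreducible $\delta$-dimensional quadric contained in $X$, and that three general
embedded tangent spaces have no common point. Then $2\delta\le n$. The varieties
for which equality holds are exactly the Veronese planes $\BA\BP^2$ over
composition algebras.
\end{theorem}

Several earlier results point in this direction. For abstract planes,
Schleiermacher \cite{schl} deduced Pappus' theorem from a bound on the number of
fixed points of projectivities. For compact connected planes, L\"owen showed
that the projectivities form a Lie group only in the four classical cases, see
\cite[\S 66]{CPP}. Theorem \ref{main} is an analogue of his theorem in which zero
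divisors and nilpotents occur. Kramer and Tent \cite{KT} treated algebraic planes
in which the axioms hold at all points. Faulkner \cite{faulk} coordinatized ring
planes by alternative rings, assuming the existence of enough elations. In
birational geometry the closest result we know is the correspondence of Pirio
and Russo \cite{PR} between cubic Jordan algebras and certain varieties covered
by twisted cubics, which belongs to the third row of the magic square.

As for Theorem \ref{severi}, the extension of Zak's theorem by Chiantini and
Ciliberto \cite{CC} uses a regularity hypothesis which leads back to the smooth
examples. De Schepper and Van Maldeghem \cite{DV,DS} characterized the Veronese
planes over some degenerate algebras, the sextonions among them, by incidence
axioms imposed at every point.

Our results concern the second row of the magic square only. They say nothing
about the question, raised in \cite{LM}, of fitting $E_{7\frac12}$ into Vogel's
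formalism. We have not been able to remove the hypothesis on perspectivities
from Theorem \ref{smooth}.

\subsection*{Overview} In \S\ref{planesect} we define birational planes and
show that the projectivities tangent to the identity at a point have a dense
orbit. The main step is in \S\ref{groupsect}, where we prove that they commute.
In \S\ref{coordsect} we deduce Theorem \ref{main}. Smooth planes are classified
in \S\ref{smoothsect}. In \S\ref{severisect} we prove Theorem \ref{severi} and
locate the sextonions in the resulting list.

\medskip\noindent{\it Notation}: We work over $\BC$. For $X\subset\BP V$, we write
$\hat X\subset V$ for the cone and $\hat T_x\subset V$ for the affine tangent
space at $x$. The standard facts on alternative algebras that we use are in
\cite{schafer}.

\section{Birational planes}\label{planesect}

Let $X$, $X'$ be irreducible varieties. Let $I\subset X\times X'$ be an
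irreducible closed subvariety whose two projections are dominant, with
irreducible general fibers of positive dimension. The elements of $X$, $X'$, $I$
are called points, lines and flags. We identify a line with the set of its
points, and write $p^*$ for the pencil of lines through $p$. The variety
$I\times_{X'}I$ has a unique component dominating $X'$, and $I\times_XI$ has a
unique component dominating $X$.

\begin{definition}
$(X,X',I)$ is a birational plane if these two components map birationally onto
$X\times X$ and $X'\times X'$ respectively.
\end{definition}

We write $pp'$ for the line through two general points and $u\cap u'$ for the
point on two general lines. A dimension count shows that lines and pencils have
the same dimension $a$, and that $\dim X=\dim X'=2a$.

A {\it general chain} $(u,z,\ell,p)$ consists of a general line $u$, a general
point $z\in u$, a general line $\ell$ through $z$ and a general point $p\in\ell$.
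By the axioms it is determined by $(u,z,p)$ and also by $(u,\ell,p)$, and the
pair $(u,p)$ is general. Hence the {\it perspectivity}
$$\pi_{u,p}:u\dra p^*,\qquad z\mapsto zp,$$
is birational. A {\it projectivity} is a composite of perspectivities and their
inverses. Whenever we evaluate a perspectivity below it is along a general chain,
where it is a local isomorphism.

At a general flag $(z,\ell)$, the tangent space of $I$ projects onto $T_zX$ and
$T_\ell X'$, and meets them along $T_z\ell$ and $T_\ell z^*$. It therefore
identifies $T_zX/T_z\ell$ with $T_\ell X'/T_\ell z^*$. We denote this space by
$N_{z,\ell}$. A birational map is \'etale at a general point, so two general
lines through $z$ are transverse at $z$, and dually. The next lemma is familiar
from the theory of differentiable planes, see e.g.\ \cite{mckay}.

\begin{lemma}\label{diff}
For a general chain $(u,z,\ell,p)$, the differential of $\pi_{u,p}$ at $z$ is the
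composite of the isomorphisms $T_zu\to N_{z,\ell}\leftarrow T_\ell p^*$.
\end{lemma}

\proof As $z$ moves in $u$, the pair $(z,zp)$ stays in $I$. \qed

\medskip\noindent{\it Example}. Let $\BA$ be an algebra with unit. Left and right
multiplications by a general element are invertible. So $X=X'=\BA^2$, with the
incidence relation $y=mx+b$, is a birational plane. This is $\Pi(\BA)$. Isotopic
algebras give isomorphic planes. Conversely the multiplication is recovered up to
isotopy, at any flag $(z,\ell)$, as the derivative of the map
$\ell\mapsto T_z\ell$ along the pencil $z^*$. This gives the uniqueness statement
of Theorem \ref{main}.

\begin{definition}
Let $u_0$ be a general line. The plane has an algebraic group of projectivities
if the maps
$$\gamma(p,u,p')=\pi_{u_0,p'}^{-1}\,\pi_{u,p'}\,\pi_{u,p}^{-1}\,\pi_{u_0,p},$$
for $p,u,p'$ general, belong to an algebraic group $G$ acting faithfully on $u_0$
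by birational transformations.
\end{definition}

Suppose this is the case. By Weil's theorem \cite{weil}, $G$ acts regularly on a
birational model of $u_0$. As $p'$ varies, the image of a general point is
general, so there is a dense orbit $Y$. Fix a general point $p_0$. Identify a
general pencil $p^*$ with $Y$ by $\pi_{u_0,p}^{-1}$, and a general line $u$ with
$Y$ by $\pi_{u_0,p_0}^{-1}\pi_{u,p_0}$. Then $\pi_{u,p}$ becomes
$\gamma(p_0,u,p)$, and {\it every projectivity becomes an element of $G$}.
Conversely, the existence of such identifications implies the condition in the
definition, which is therefore self-dual.

An element of $G$ is determined by its values at finitely many general points,
so $\gamma(p_0,u,p)\in G$ depends rationally on $(u,p)$. It is the identity for
$u=u_0$. We may thus take $G$ connected.

For $y\in Y$, the stabilizer $G_y$ acts faithfully on a finite order
neighbourhood of $y$. So it is a linear group, and
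$$K_y=\{g\in G_y\mid dg_y=\Id\}$$
is a normal unipotent subgroup.

\begin{lemma}\label{dense}
$K_y$ has a dense orbit in $Y$, and $G$ is a linear algebraic group.
\end{lemma}

\proof Let $(z,\ell)$ be a general flag, and $u,u'$ general lines through $z$.
For a general $p\in\ell$, the projection $\tau_p=\pi_{u',p}^{-1}\pi_{u,p}$ from
$u$ to $u'$ fixes $z$. By Lemma \ref{diff} its differential there is
$T_zu\to N_{z,\ell}\leftarrow T_zu'$, which does not depend on $p$. Hence
$\tau_{p'}^{-1}\tau_p\in K_z$ for general $p,p'\in\ell$. Let $z_1\in u$ be general
and $z_2=\tau_p(z_1)$. The map $p'\mapsto\tau_{p'}^{-1}(z_2)$ is the projectivity
$\ell\to z_2^*\to u$, so it is dominant. This proves the first claim.

In particular $Y$ is unirational. Let $G_{\rm aff}$ be the largest connected
linear subgroup of $G$. The abelian variety $G/G_{\rm aff}G_y$ is a quotient of
$Y$, so it is a point. As $G_y$ is linear, $G=G_{\rm aff}$. \qed

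\medskip
We call the dense orbit $Y^y$ of $K_y$ the {\it cell} of $y$, and say that its
points are {\it opposite} to $y$. It is isomorphic to an affine space, and
$g(Y^y)=Y^{gy}$ for all $g\in G$.

\section{The group of projectivities}\label{groupsect}

We keep the notation above. The goal of this section is to show that $K_y$ is
commutative.

\subsection{The reductive quotient}
Let $G_u$ be the unipotent radical of $G$. A bar will denote the quotient by
$G_u$. Fix $\infty\in Y$ and $0\in Y^\infty$, and put $K=K_\infty$.

\begin{lemma}\label{parab}
The groups $P=G_uG_\infty$ and $P^-=G_uG_0$ are opposite proper parabolic
subgroups of $G$. The unipotent radical $\bar U$ of $\bar P$ is commutative. The
cell $Y^\infty$ is the preimage of the open $\bar U$-orbit in $\bar Y=G/P$.
\end{lemma}

\proof By a theorem of Borel and Tits \cite[\S 30.3]{hum}, the normalizer of a
unipotent subgroup of a reductive group lies in a parabolic subgroup whose
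unipotent radical contains the given group. Applying this to $\bar K$, we get a
parabolic subgroup $P\supset G_\infty$ whose unipotent radical $U$ contains $K$.
Let $P^-\supset G_0$ be the stabilizer of the image of $0$ in $G/P$.

The $U$-orbit of this image is dense, and $\dim\bar U=\dim G/P$. So
$U\cap P^-=G_u$, and $P^-$ is opposite to $P$. The open set $U\cdot0$ meets the
fiber $P^-/G_0$ of $Y\to G/P$ along $G_u\cdot 0$. Since $G_u$ is normal, all its
orbits in this connected fiber are open, so there is only one. Thus
$P^-=G_uG_0$, and by conjugation $P=G_uG_\infty$.

Orbits of unipotent groups in affine varieties are closed. So $K\cdot0=U\cdot0$,
which is the preimage of the open $\bar U$-orbit in $G/P$. It does not contain
the $K$-fixed point $\infty$, so $P\ne G$. We also get $\bar K=\bar U$. Hence
$\bar U$ acts trivially on $\bar\fg/\bar\fp$, a quotient of $T_\infty Y$. In other
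words $[\bar\fu,\bar\fg]\subset\bar\fp$. For a nondegenerate invariant form on
$\bar\fg$ we have $\bar\fp=\bar\fu^\perp$, so $[\bar\fu,\bar\fu]$ is orthogonal
to $\bar\fg$, and vanishes. \qed

\medskip
Thus two points of $Y$ are opposite exactly when their images define opposite
parabolic subgroups, and the relation is symmetric. We identify the open
$\bar U$-orbit in $\bar Y$ with the vector space $\bar\fu$, with origin $\bar0$.
The fibers of $Y^\infty\to\bar\fu$ are $G_u$-orbits, hence affine spaces.

The Levi subgroup $M=\bar P\cap\bar P^-$ acts linearly on $\bar\fu$. As $\bar\fu$
is commutative, there is a unique $h\in[\bar\fg,\bar\fg]$ which is central in the
Lie algebra of $M$ and acts on $\bar\fu$ as the identity. An element of $G$
exchanging $0$ and $\infty$ sends $h$ to $-h$. Let $S=G_0\cap G_\infty$. Since
$G_\infty=KS$, the group $S$ maps onto $M$. We fix an element $\eta$ of the Lie
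algebra of $S$ lifting $h$.

\subsection{A multiplication}\label{multsect}
We introduce coordinates in the usual way. Choose three general points
$o,p_1,p_2$, and put $\ell=p_1p_2$, $\ell_1=op_1$, $\ell_2=op_2$. On each of
$p_2^*$, $p_1^*$ and $\ell$ we mark two elements:
$$\begin{array}{c|ccc}
 & p_2^* & p_1^* & \ell\\ \hline
\infty & \ell & \ell & p_2\\
0 & \ell_2 & \ell_1 & p_1
\end{array}$$
A general point $z$ has coordinates $x=zp_2\in p_2^*$ and $y=zp_1\in p_1^*$, and
$z\mapsto(x,y)$ is birational. For general $m\in\ell$ and $x\in p_2^*$, let $mx$
be the $y$-coordinate of the point $om\cap x$. The three partial maps of this
operation are projectivities:
$$\begin{array}{lll}
L_m: & p_2^*\to om\to p_1^*, & x\mapsto mx,\\
R_x: & \ell\to o^*\to x\to p_1^*, & m\mapsto mx,\\
D_y: & p_2^*\to y\to o^*\to\ell, & x\mapsto\text{the $m$ such that }mx=y.
\end{array}$$
Following the marked elements along these maps, we see that $L_m$ and $R_x$
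preserve $0$ and $\infty$, while $D_y$ exchanges them.

Choose general $m_0$ and $x_0$. Compose our identifications of $p_2^*$, $p_1^*$,
$\ell$ with $Y$ by elements of $G$, so that $L_{m_0}$ and $R_{x_0}$ become the
identity and the marked elements become the points $0,\infty$ of $Y$. Then $m_0$
and $x_0$ become the same point $1\in Y$, which is a unit for the product and is
opposite to $0$ and $\infty$. For $m,x$ near $1$ we have $L_m,R_x\in S$.

\begin{lemma}\label{transv}
The product is a morphism $Y^\infty\times Y^\infty\to Y^\infty$. Let
$B(m)=(dL_m)_0$ and $B'(x)=(dR_x)_0$, which are thus polynomial maps from
$Y^\infty$ to ${\rm End}(T_0Y)$. If $m\in Y^\infty$ is opposite to $1$, then
$B(m)-\Id$ and $B'(m)-\Id$ are invertible.
\end{lemma}

\proof For general $m$ and $x$, the maps $L_m$ and $R_x$ are automorphisms of the
affine space $Y^\infty$. So a polar divisor of the product can dominate neither
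factor, and there is none.

Exchanging $p_1$ and $p_2$, we find that $L_m^{-1}$ is polynomial in $m\in Y^0$.
Hence $B(m)$ is invertible whenever $m$ is opposite to both $0$ and $\infty$. The
graph of $B(m)$ is the tangent space at $o$ of the line $om$. So we have proved
the following.

\smallskip
$(*)$ {\it Let $\ell_1,\ell_2$ be general lines through a general point $o$, and
identify $o^*$ with $Y$. The rational map $u\mapsto T_ou$ is regular at every $u$
opposite to $\ell_2$. If $u$ is also opposite to $\ell_1$, its value is
transverse to $T_o\ell_1$.}

\smallskip\noindent
Applying $(*)$ with $om_0$ in place of $\ell_1$ shows that $B(m)-B(1)$ is
invertible. For $B'$, let $z=x\cap\ell_1$. By Lemma \ref{diff}, $B'(x)$ is the
composite $T_{\ell_1}o^*\to N_{z,\ell_1}\leftarrow T_{\ell_1}p_1^*$, up to an
identification independent of $x$. So the graph of $-B'(x)$ is
$T_{\ell_1}z^*$. We conclude by the dual of $(*)$, applied to the line $\ell_1$
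and its points $x_0\cap\ell_1$ and $p_1$. \qed

\subsection{Weights}

\begin{proposition}\label{weights}
The only eigenvalue of $\eta$ on $T_0Y$ is $1$.
\end{proposition}

\proof A composition series of the $G_0$-module $T_0Y$ defines an invariant
filtration of the tangent bundle of $Y$. Let $\cE$ be one of its graded pieces.
Normal unipotent subgroups of $G_0$ act trivially on the fiber $\cE_0$. So the
representation $\rho$ of $S$ on $\cE_0$ factors through an irreducible
representation of $M$, and $\eta$ acts by a scalar $w$. We must show that $w=1$.

The stabilizer of $0$ in $K$ lies in $G_u\cap G_0$, so it acts trivially on
$\cE_0$. The action of $K$ therefore trivializes $\cE$ over $Y^\infty$. Since $S$
normalizes $K$, an element $g\in S$ acts in this trivialization by the constant
matrix $\rho(g)$. We still write $B(m)$, $B'(x)$ for the induced endomorphisms of
$\cE_0$. Near $1$ they are $\rho(L_m)$ and $\rho(R_x)$.

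\smallskip
We first derive a differential equation for $B$. Put $\sigma=D_1$ and write
$D_y=d_y\sigma$ with $d_y\in S$. Let $J(x)$ be the matrix of $d\sigma$ on $\cE$ at
the point $x$. Differentiate the identity $D_y(x)\,x=y$ with respect to $x$. For
$m,x$ near $1$ this gives
$$B'(x)\,\rho(d_{mx})\,J(x)=-B(m).$$
For $x=1$ we find $\rho(d_m)=-B(m)J(1)^{-1}$. Hence
\begin{equation}\label{fe}
B'(x)\,B(mx)\,J(1)^{-1}J(x)=B(m).
\end{equation}
Let $x(s)=e^{s\eta}\cdot1$. We have $\sigma e^{s\eta}=e^{s\eta'}\sigma$, where
$\eta'$ belongs to the Lie algebra of $S$ and lifts $-h$. Therefore
$$J(1)^{-1}J(x(s))=e^{-2sw}\,\Id.$$
Let $\Lambda$, $\Lambda'$ and $\zeta$ be the derivatives at $s=0$ of $B(x(s))$,
$B'(x(s))$ and $R_{x(s)}$. Then $\zeta$ belongs to the Lie algebra of $S$, and as
a vector field it has the same value as $\eta$ at the point $1$. Differentiating
(\ref{fe}) along $x(s)$ gives $\partial_\zeta B=(2w-\Lambda')B$. At $m=1$ this
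reads
\begin{equation}\label{sum}
\Lambda+\Lambda'=2w\,\Id.
\end{equation}
So $\partial_\zeta B=\Lambda B$. As $B$ is polynomial and the flow of $\zeta$
preserves $Y^\infty$, we get
$$B(m(s))=e^{s\Lambda}\quad\text{for all }s\in\BC,\qquad\text{where }
m(s)=e^{s\zeta}\cdot1.$$
The action of $\zeta$ on $\bar\fu$ is linear, and
$\zeta\cdot\bar1=h\cdot\bar1=\bar1$. Thus the image of $m(s)$ in $\bar\fu$ is
$e^s\,\bar1$.

\smallskip
Now consider the polynomial $f(m)=\det(B(m)-\Id)$ on $Y^\infty$. By Lemma
\ref{transv} it has no zero on the fibers lying over points of $\bar\fu$ opposite
to $\bar1$. These fibers are affine spaces, so $f$ is constant on them, and
descends to a polynomial on $\bar\fu$. The point $\bar1$ is opposite to $\bar0$.
Using dilations and translations, we deduce that $t\bar1$ is opposite to $\bar1$
for every $t\ne1$. Hence $f(t\bar1)=c(t-1)^k$ with $c\neq0$, and
$$\prod_\alpha(e^{s\alpha}-1)=c\,(e^s-1)^k,$$
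where $\alpha$ runs over the eigenvalues of $\Lambda$, with multiplicities.

It follows that no $\alpha$ is zero, and comparing orders at $s=0$, that $k$ is
the number of factors. Each factor has simple zeros. So each must vanish exactly
on $2\pi i\BZ$, that is, $\alpha=\pm1$. An eigenvalue $-1$ would leave a negative
power of $e^s$ on the left hand side. Hence all the eigenvalues of $\Lambda$ are
equal to $1$.

The opposite product $(m,x)\mapsto xm$ has all the properties we have used, with
$B$ and $B'$ exchanged and $D_y$ inverted. So all the eigenvalues of $\Lambda'$
are equal to $1$ as well, and (\ref{sum}) gives $w=1$. \qed

\begin{corollary}\label{comm}
The group $K$ is commutative. It acts simply transitively on $Y^\infty$.
\end{corollary}

\proof Conjugating by $\sigma$, we see that the only eigenvalue of $\eta$ on
$T_\infty Y$ is $-1$. View $\fg$ as an algebra of vector fields on $Y$, and filter
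it by the order of vanishing at a point $y$. The graded pieces are subspaces of
$S^{j+1}T_y^*Y\otimes T_yY$, with $j\ge-1$. On the $j$-th piece the only
eigenvalue of ${\rm ad}\,\eta$ is $-j$ if $y=0$, and $j$ if $y=\infty$. The first
filtration shows that no eigenvalue exceeds $1$. The second then shows that no
nonzero element of $\fg$ vanishes to order three at $\infty$.

The Lie algebra of $K$ consists of the fields vanishing to order at least two at
$\infty$, and the bracket of two such fields vanishes to order at least three. So
$K$ is commutative. Being faithful, its action on the dense orbit is free. \qed

\section{Coordinates}\label{coordsect}

We now prove Theorem \ref{main}. By Corollary \ref{comm} each cell $Y^y$ is an
affine space under the vector group $K_y$, and the elements of $G$ induce affine
isomorphisms between cells. Let $\BA$ be the cell $Y^\infty$ with origin $0$. The
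general $L_m$ and $R_x$ are linear, so the product of \S\ref{multsect} is
bilinear. It makes $\BA$ an algebra with unit.

\begin{proposition}\label{alt}
The plane is birational to $\Pi(\BA)$, and $\BA$ is alternative. The projectivity
$D_1$ is the inversion $x\mapsto x^{-1}$.
\end{proposition}

\proof Let $u$ be a general line and $m=u\cap\ell$. The projectivity
$p_2^*\to u\to p_1^*$ sends $\ell$ to $\ell$. By Lemma \ref{diff} its
differential there is $T_\ell p_2^*\to N_{m,\ell}\leftarrow T_\ell p_1^*$, which
depends on $u$ only through $m$. So it differs from $L_m$ by an element of $K$,
which is a translation. This means that $u$ has an equation $y=mx+b$. A general
line is determined by two general points on it, so $u\mapsto(m,b)$ is generically
injective, hence birational.

Let $\BA'$ be the cell $Y^0$ with origin $\infty$. For general $y$, both $D_y$
and $D_y^{-1}$ are linear isomorphisms from $\BA'$ to $\BA$. Since
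$$D_y^{-1}(m)=L_m^{-1}y,\qquad D_y(x)=R_x^{-1}y,$$
the operators $L_m^{-1}$ and $R_x^{-1}$ depend linearly on $m,x\in\BA'$.

Let $\cL$ be the $a$-dimensional space of left multiplications. We have just seen
that the inverses of its invertible elements lie in a space $\cL'$ of dimension
at most $a$. For $L\in\cL$ and small $t$ we have
$$(\Id-tL)^{-1}=\Id+tL+t^2L^2+\cdots\in\cL'.$$
So $L$ and $L^2$ belong to $\cL'$. Hence $\cL=\cL'$, and $L_m^2\in\cL$.
Evaluating at $1$ gives $L_m^2=L_{m^2}$. In the same way $R_x^2=R_{x^2}$. Thus
$\BA$ is alternative, and $D_1(x)=R_x^{-1}1=x^{-1}$. \qed

\medskip
For the converse, let $\BA$ be alternative. Parametrize the lines of $\Pi(\BA)$
by $x$ and the pencils by the slope. The perspectivity from the line $y=mx+b$ to
the pencil at $(x_0,y_0)$ is
$$x\mapsto m+c\,(x-x_0)^{-1},\qquad c=mx_0+b-y_0.$$
The symmetrized product makes $\BA$ a Jordan algebra with the same inversion.
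Since $(cx)^{-1}=x^{-1}c^{-1}$, left multiplication by an invertible $c$ belongs
to its structure group. By Koecher's theorem \cite{koecher,loos}, the
translations, the structure group and the inversion of a finite dimensional
Jordan algebra with unit generate an algebraic group of birational
transformations. This group contains all the general perspectivities. The proof
of Theorem \ref{main} is complete. \qed

\rem The projectivities $\tau_{p'}^{-1}\tau_p$ of Lemma \ref{dense} are dense in
$K_z$, since $K_z$ acts simply transitively on the cell. So they generate $K_z$.

\section{Smooth planes}\label{smoothsect}

The planes listed in Theorem \ref{smooth} are birational to $\Pi(\BA)$ for $\BA$
a matrix algebra or $\BO$. They are smooth by homogeneity. Their general
perspectivities are biregular, because the stabilizer of a general pair $(u,p)$
is transitive on $u$ and on $p^*$. The same holds for their products.

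Now let $(X,X',I)$ be any smooth plane whose general perspectivity is biregular.
All its lines and pencils are irreducible. The varieties
$$W_z=\{(\ell,z')\mid z,z'\in\ell\},\qquad z\in X,$$
form a smooth proper family with irreducible fibers, so the degree of $W_z\to X$
does not depend on $z$. Thus $W_z\to X$ is birational for {\it every} point $z$,
and dually for every line.

\begin{lemma}
The general line is a homogeneous space $G/P$, where $G$ is semisimple and
generated by projectivities. The plane is birational to $\Pi(\BA)$ with $\BA$ a
semisimple alternative algebra.
\end{lemma}

\proof The maps $\gamma(p_0,u,p)$ form a connected family of automorphisms of
$u_0$ containing the identity. So they lie in the algebraic group
$G={\rm Aut}^0(u_0)$.

Let $z$ be any point of $u_0$. The variety of quadruples $(p,\ell,z',u)$ with
$z,p,z'\in\ell$ and $z'\in u$ is irreducible. By the remark preceding the lemma,
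it maps birationally to $X\times X'$ by $(p,u)$, and dominantly to $I$ by
$(z',u)$. For general $(p,u)$, the isomorphism $\pi_{u,p}^{-1}\pi_{u_0,p}$
respects incidence, so it sends $z$ to $z'$. As $(z',u)$ is a general flag, the
$G$-orbit of $z$ is dense. This holds for all $z$, so $Y=u_0$.

The fibers of $Y\to\bar Y$ are now complete affine spaces, hence points. So $G$
is reductive and acts faithfully on $G/P$. Therefore it is semisimple, and is
generated by the unipotent radicals $K_y$. By the remark in \S\ref{coordsect} it
is generated by projectivities.

By Proposition \ref{alt}, the Lie algebra $\fu$ of $K_\infty$ consists of the
constant vector fields $\partial_e$ on $\BA$, and the Lie algebra $\fu^-$ of $K_0$
consists of the fields $\xi_c(x)=xcx$. The Killing form $\kappa$ pairs them
perfectly, and
$$\kappa(\partial_e,\xi_c)=\kappa(h,[\partial_e,\xi_c])
=\pm2\,{\rm trace}\big(x\mapsto(ec)x+(xc)e\big).$$
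The radical of $\BA$ is a nilpotent ideal. So if $c$ belongs to it, the
endomorphism on the right is nilpotent for every $e$. Then $\xi_c=0$, and $c=0$.
\qed

\medskip\noindent{\it Proof of Theorem \ref{smooth}}. By Zorn's theorem, $\BA$ is
a product of matrix algebras and copies of $\BO$. So there is a birational
isomorphism of planes $f:X\dra X_0$, where $X_0$ is a product of the listed
planes. It induces birational maps between general lines. These commute with the
projectivities, which are biregular and act transitively on both sides. Hence
they are isomorphisms.

Let $E\subset X$ be a prime divisor. Its preimage in $I$ is a prime divisor
which dominates $X'$. Otherwise it would be the preimage of a divisor of $X'$,
and $E$ would contain every line that meets it, which contradicts the
surjectivity of $W_z\to X$. So $E$ cuts a divisor on the general line, and the
image of $E$ in $X_0$ does the same. Since the incidence variety of $X_0$ is
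smooth over $X_0$, this image is a divisor.

Thus $f$ contracts no divisor, and by symmetry neither does $f^{-1}$. A very
ample line bundle on $X$ then corresponds to a line bundle on $X_0$ with the same
sections. As $X_0$ is homogeneous, these sections define an equivariant morphism.
This morphism is $f^{-1}$, and being birational and equivariant it is an
isomorphism. The same argument applies to $X'$. \qed

\section{Singular Severi varieties}\label{severisect}

By a {\it composition algebra} we mean a finite dimensional alternative algebra
$\BA$ with unit, endowed with a quadratic form $q$, possibly degenerate, such that
$$q(1)=1,\qquad q(xy)=q(x)q(y),\qquad x\bar x=q(x)1.$$
Here $\bar x=t(x)1-x$ and $t(x)=q(x+1)-q(x)-1$. Let $a=\dim\BA$. The
{\it Veronese plane} $\BA\BP^2\subset\BP^{3a+2}$ is the closure of the image of
$$\nu(x,y)=[\,1,\ x,\ y,\ q(x),\ q(y),\ y\bar x\,],\qquad x,y\in\BA.$$

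\subsection{The inequality}
Let $X$ be as in Theorem \ref{severi} and let $x,y,z$ be general points. By
Terracini's lemma, $H=\hat T_y+\hat T_z$ is a proper subspace of $V$, and
$E_{xy}=\hat T_x\cap\hat T_y$ has dimension $\delta$. By hypothesis
$E_{xy}\cap E_{xz}=0$. Both spaces lie in $H$, while $x$ does not. Hence
\begin{equation}\label{ineq}
\hat T_x\supset\BC x\oplus E_{xy}\oplus E_{xz},
\end{equation}
and $2\delta\le n$. The quadrics play no role here.

\subsection{Veronese planes}
The coordinates of $\nu$ are linearly independent, and $\BA\BP^2$ has dimension
$n=2a$. On the line $y=mx+b$ we have $y\bar x=q(x)m+b\bar x$, and
$q(y)-q(m)q(x)$ is affine in $x$. So this line is embedded by $1,x,q(x)$, as an
irreducible quadric of dimension $a$. Two general points lie on such a line.
Therefore $\delta\ge a$, and the secant variety has dimension at most $3a+1$.

A vector in the tangent space at $\nu(0,0)$ acts on the coordinate functions by
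$f\mapsto cf(0,0)+df_{(0,0)}(v,w)$. If it is tangent at $\nu(1,0)$, it kills
$y(\bar x-1)$ and $q(x-1)$, so $w=0$ and $c=t(v)$. If it is also tangent at
$\nu(0,1)$, it kills $(y-1)\bar x$, so $v=0$. Thus these three tangent spaces, and
hence three general ones, intersect trivially. By (\ref{ineq}), $\delta=a$. So
$\BA\BP^2$ satisfies the hypotheses of Theorem \ref{severi}, with equality.

\subsection{The case of equality}
Suppose that $n=2\delta$. Choose a component $X'$ of the Hilbert scheme of
quadrics in $X$ whose members join general pairs of points.

\begin{lemma}\label{isplane}
These quadrics make $X$ a birational plane. For a general point $x$, the
projection from $\hat T_x$ identifies the pencil $x^*$ birationally with a
quadric $Q_x\subset\BP(V/\hat T_x)$, and the general perspectivities become
linear isomorphisms of quadrics.
\end{lemma}

\proof Let $Q$ be a general member of $X'$, and $x,y$ general points of its cone.
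The fiber of the sum map $\hat X\times\hat X\to V$ through $(x,y)$ is smooth of
dimension $\delta$ at that point. It contains the pairs of points of $\hat Q$
with the same sum, and these form an irreducible variety of dimension $\delta$
which projects birationally to $Q$. So $Q$ is determined by $x$ and $y$. This is
the first axiom. It also shows that the general pencil is irreducible, of
dimension $n-\delta=\delta$. The tangent spaces of $\hat Q$ at $x$ and $y$ meet
in dimension $\delta$, so the span of $\hat Q$ is
$C_{xy}=\BC x\oplus\BC y\oplus E_{xy}$.

Equality holds in (\ref{ineq}), so $\hat T_x\subset\BC x+H$ for general $x$. The
projection of $X$ from $H$ is then constant. Hence $H$ is a hyperplane, and
$\dim V=3\delta+3$. The lines spanned by $x,y,z$ and the spaces
$E_{xy},E_{yz},E_{zx}$ span $V$, so their sum is direct. In particular
$$V=\hat T_x\oplus C_{yz}.$$

The projection from $\hat T_x$ contracts the general quadric through $x$, so it
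factors through $x^*$. Its image $Q_x$ has dimension at most $\delta$, and
contains an isomorphic image of the quadric $Q$ through $y$ and $z$. So the
composite $Q\dra x^*\dra Q_x$ is a linear isomorphism, and both maps are
birational. The birationality of the first one says that two general quadrics
meet in one point, in the sense of the second axiom. \qed

\medskip
We can therefore take for $G$ the identity component of the group of linear
automorphisms of a general quadric $Q$, and for $Y$ the smooth locus of $Q$. Let
$C$ be the span of $\hat Q$, and let $g\in K_y$ be normalized to fix the vector
$y$. Then $g$ acts trivially on $y^\perp/y$. The form defining $Q$ has rank at
least three, so it is nonzero on $y^\perp/y$, and $g$ preserves it exactly. Hence
$g$ acts trivially on $C/y^\perp$. So $g$ is a translation of the affine space
onto which $Q\setminus y^\perp$ is mapped by stereographic projection from $y$.

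Thus the cells are the stereographic charts. If $v$ is the coordinate with pole
$\infty$ and origin $0$, then $Q$ is embedded by $1,v,q(v)$ for a nonzero
quadratic form $q$, unique up to scale. The functions $1$ and $q(v)$ are the
equations of the tangent hyperplanes at $\infty$ and $0$. The coordinate with
pole $0$ and origin $\infty$ is $v/q(v)$.

\medskip\noindent{\it End of the proof of Theorem \ref{severi}}. Let $\BA$ be the
alternative algebra of Proposition \ref{alt}. All projectivities are induced by
linear maps of quadrics. So the quadratic forms attached to $p_2^*$, $p_1^*$,
$\ell$ become proportional on $\BA$, and the general $L_m$ and $R_x$ multiply
them by scalars. We normalize the common form by $q(1)=1$, which is possible as
$1$ is opposite to $0$. Then $q(mx)=q(m)q(x)$.

The inversion $D_1$ is linear in the coordinate $x/q(x)$. So $x^{-1}=\bar x/q(x)$
with $\bar x$ linear in $x$. Polarizing $x\bar x=q(x)1$ at $1$ gives
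$\bar x=t(x)1-x$. Thus $\BA$ is a composition algebra.

It remains to find the linear forms on $X$. Let $f$ and $f'$ be equations of the
hyperplanes $\hat T_{p_1}+\hat T_{p_2}$ and $\hat T_o+\hat T_{p_2}$. They define
the tangent hyperplanes of $Q_{p_2}$ at $\infty$ and $0$, so $f'/f=q(x)$ up to a
scalar. The line joining $o$ to $(x,y)$ has slope $m=yx^{-1}$. By Lemma
\ref{isplane},
$$\hat T_{p_2}^\perp=f\cdot\langle1,x,q(x)\rangle,\qquad
\hat T_{p_1}^\perp=f\cdot\langle1,y,q(y)\rangle,\qquad
\hat T_o^\perp=f'\cdot\langle1,m,q(m)\rangle.$$
The three tangent spaces intersect trivially, so these three spaces span $V^*$.
Since $q(x)m=y\bar x$ and $q(x)q(m)=q(y)$, we conclude that $X=\BA\BP^2$. \qed

\subsection{The sextonions}
Let $U$ be a two dimensional vector space. For $k\ge0$ consider
$\BS_k={\rm End}(U)\oplus U^{\oplus k}$, with the determinant as norm and the
product
$$(b,r)(c,s)=(bc,\ \bar b\,s+c\,r).$$
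Then $\BS_0=\BH$, and $\BS_1=\BS$ in the form given in \cite[\S 3]{LM}. Each
$\BS_k$ is a composition algebra, being the square zero extension of $\BH$ by
copies of the same bimodule as for $\BS$.

\begin{corollary}
In the case of equality in Theorem \ref{severi}, the quadrics have rank $3$, $4$,
$6$ or $10$. If the rank is $10$, then $X=\BO\BP^2$. If it is $6$, then
$X=\BS_k\BP^2$ and $n=8+4k$. In particular $\BS\BP^2$ is the only example of
dimension twelve whose quadrics have rank greater than four.
\end{corollary}

\proof The algebraic facts are essentially in \cite{KS}, and we recall the
argument. The kernel $\fr$ of $q$ is a nil ideal of $\BA$. By the theorems of
Hurwitz and Wedderburn, $\BA=\BB\oplus\fr$ with $\BB$ one of the four classical
composition algebras. The quadrics have rank $2+\dim\BB$.

Let $b,c\in\BB$ and $r,s\in\fr$. Polarizing $x\bar x=q(x)1$ gives $rb=\bar br$.
Since the associator is alternating,
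$$(bc)r-b(cr)=b(rc)-(br)c=c(br)-b(cr).$$
So $(bc)r=c(br)$, and left multiplication is a unital antihomomorphism from $\BB$
to ${\rm End}(\fr)$. If $\BB=\BO$, which is simple and not associative, this
forces $\fr=0$. If $\BB={\rm End}(U)$, it identifies the bimodule $\fr$ with
$U^{\oplus k}$.

In the latter case, the left alternative law gives
$b(rs)+r(bs)=(br+rb)s=t(b)\,rs$, that is, $r(bs)=\bar b(rs)$. Computing
$r(b(cs))=r((cb)s)$ in two ways, we find $(\bar c\bar b)(rs)=(\bar b\bar c)(rs)$.
Some commutator in ${\rm End}(U)$ is invertible, so $rs=0$ and $\BA=\BS_k$. \qed

\medskip\noindent{\it Question}: Is the general perspectivity of a smooth plane
always biregular? And does Theorem \ref{main} extend to generalized quadrangles
and hexagons? The latter would bring in the adjoint varieties, and with them the
last row of the magic square.

\begin{thebibliography}{99}

\bibitem{CC} L. Chiantini, C. Ciliberto, {\it On the dimension of secant
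varieties}, arXiv:0812.1904.

\bibitem{DS} A. De Schepper, {\it A geometric characterisation of subvarieties of
the standard $E_6$-variety related to the ternions, degenerate split quaternions
and sextonions over arbitrary fields}, arXiv:2006.05285.

\bibitem{DV} A. De Schepper, H. Van Maldeghem, {\it Veronese representation of
projective Hjelmslev planes over some quadratic alternative algebras},
arXiv:2001.03395.

\bibitem{faulk} J. R. Faulkner, {\it Coordinatization of Moufang--Veldkamp
planes}, Geom. Dedicata {\bf 14} (1983).

\bibitem{hum} J. E. Humphreys, {\it Linear algebraic groups}, Springer, 1975.

\bibitem{koecher} M. Koecher, {\it Gruppen und Lie-Algebren von rationalen
Funktionen}, Math. Z. {\bf 109} (1969).

\bibitem{KT} L. Kramer, K. Tent, {\it Algebraic polygons}, J. Algebra {\bf 182}
(1996).

\bibitem{KS} R. A. Kunze, S. Scheinberg, {\it Alternative algebras having scalar
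involutions}, Pacific J. Math. {\bf 124} (1986).

\bibitem{LM} J. M. Landsberg, L. Manivel, {\it The sextonions and
$E_{7\frac12}$}, Adv. Math. {\bf 201} (2006).

\bibitem{loos} O. Loos, {\it On algebraic groups defined by Jordan pairs}, Nagoya
Math. J. {\bf 74} (1979).

\bibitem{mckay} B. McKay, {\it Smooth projective planes}, arXiv:math/0412500.

\bibitem{PR} L. Pirio, F. Russo, {\it The $XJC$-correspondence}, J. Reine Angew.
Math. {\bf 716} (2016).

\bibitem{CPP} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen,
M. Stroppel, {\it Compact projective planes}, de Gruyter, 1995.

\bibitem{schafer} R. D. Schafer, {\it An introduction to nonassociative
algebras}, Academic Press, 1966.

\bibitem{schl} A. Schleiermacher, {\it Bemerkungen zum Fundamentalsatz der
projektiven Geometrie}, Math. Z. {\bf 99} (1967).

\bibitem{weil} A. Weil, {\it On algebraic groups of transformations}, Amer. J.
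Math. {\bf 77} (1955).

\bibitem{zak} F. L. Zak, {\it Tangents and secants of algebraic varieties},
Transl. Math. Monographs {\bf 127}, AMS, 1993.

\end{thebibliography}

\end{document}
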